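\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}

\title{Three-state Hamiltonians solvable by coordinate Bethe ansatz: a classification by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, without computer algebra, the Cramp\'e--Frappat--Ragoucy classification of the $U(1)$-invariant three-state chains that are solvable by coordinate Bethe ansatz (CBA). We write the Bethe amplitudes as products in a shuffle algebra, where solvability amounts to two three-body relations and one four-body relation. At special values of two rapidities, the three-body relations become two factorizations of polynomials in one variable. This leaves three types of solutions, which we determine completely, including those with vanishing couplings.
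\end{abstract}

\section{Introduction}

Bethe's solution of the Heisenberg chain \cite{Bethe} works because the two-body scattering takes care of any number of particles. This is no longer automatic when a site can hold two particles: three or four particles on two adjacent sites impose constraints on the couplings. The Zamolodchikov--Fateev and Izergin--Korepin chains \cite{ZF,IK} obey these constraints \cite{LS}, and Alcaraz and Bariev found a further solution \cite{AB}.

The general solution is due to Cramp\'e, Frappat and Ragoucy \cite{CFR}, who obtained ten families. They expand the constraints in monomials, which gives two systems of 32 equations and a third system for four particles, and solve them by computer. Neither the systems nor the elimination is printed, and we know of no other proof. The classifications based on the Yang--Baxter equation \cite{ITA,MP,M13} or on Reshetikhin's condition \cite{BN,SSI} concern a different property: one of the ten families generically has no $R$-matrix \cite{FFR}.

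Here we give a proof that can be checked by hand. It is still a case analysis, but three observations keep it small.
\begin{itemize}
\item The three-body constraints involve only four symmetric polynomials, which can be written down.
\item At two special rapidities they reduce to the factorizations \eqref{key}, which separate the solutions into three types.
\item The four-body constraint is never expanded in monomials. For the nineteen-vertex families it follows from the three-body ones by associativity, once one coupling is fixed.
\end{itemize}
The local relations we start from are those of the matrix product ansatz of Alcaraz and Lazo \cite{AL}, and the telescoping argument is the usual one for matrix product states \cite{DEHP}. The shuffle product is that of Feigin and Odesskii \cite{FO}. The only result we quote without proof is the classical identity \eqref{HL}.

Section \ref{s2} fixes the notation. Section \ref{s3} states the results and constructs the eigenvectors. The constraints are solved in section \ref{s4}, and the four polynomials are computed in the appendix.

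\section{General settings}\label{s2}

\subsection{Hamiltonian}

Let $H=\sum_{j=1}^L h_{j,j+1}$ act on a periodic chain whose sites hold $0$, $1$ or $2$ particles, and let $h$ conserve the particle number. After adding a constant, a multiple of the particle number and telescopic terms, $h$ acts on two-site amplitudes by $(h\psi)_{00}=0$ and
\begin{equation}\label{h}
\begin{aligned}
(h\psi)_{01}&=p\psi_{10}, & (h\psi)_{10}&=q\psi_{01},\\
(h\psi)_{02}&=Y\psi_{02}+t_2\psi_{11}+t_p\psi_{20}, & (h\psi)_{20}&=t_1\psi_{11}+s_p\psi_{02},\\
(h\psi)_{12}&=(Y+y)\psi_{12}+t_3\psi_{21}, & (h\psi)_{21}&=x\psi_{21}+s_3\psi_{12},\\
(h\psi)_{11}&=X\psi_{11}+s_1\psi_{20}+s_2\psi_{02}, & (h\psi)_{22}&=(Y+\chi)\psi_{22}.
\end{aligned}
\end{equation}
In the notation of \cite{CFR}, $V=0$, $X=X_{11}$, $x=X_{21}-Y$, $y=X_{12}-Y$ and $\chi=X_{22}-Y$. A non-zero $V$ only adds $MV$ to the energy of $M$ particles. We write $\mu=t_1/t_2$.

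\subsection{Symmetries and transformations}

Let $P$ be the reflection of the chain, $T$ the transposition, and $C$ the exchange of the states $0$ and $2$. With $\delta=\chi-x-y$, one finds
\begin{equation}\label{PC}
\begin{aligned}
P&:\quad p\leftrightarrow q,\quad t_1\leftrightarrow t_2,\quad s_1\leftrightarrow s_2,\quad t_3\leftrightarrow s_3,\quad t_p\leftrightarrow s_p,\quad x\leftrightarrow y,\\
PC&:\quad p\leftrightarrow t_3,\quad q\leftrightarrow s_3,\quad (X,Y,x,y)\to(X+\delta,\,Y+2\delta,\,x+\delta,\,y+\delta).
\end{aligned}
\end{equation}
The classification concerns models with $(t_1,t_2,s_1,s_2)\ne0$ and $(p,q,t_3,s_3)\neq0$. As in \cite{CFR}, we work modulo $P$, $C$, $T$, and so assume
\[
p\ne0,\qquad (t_1,t_2)\ne(0,0).
\]

The constraints below are preserved when $h$ is multiplied by a constant, or conjugated by $\mathrm{diag}(1,k,1)^{\otimes2}$ or by $\mathrm{diag}(1,k,k^2)\otimes1$. The last operation rescales the rapidities; it is the grading twist of \cite{FFR}. We may thus \emph{normalize} each of $p,t_2,t_p$ to $1$ whenever it is non-zero. Normalizing $p$ and $t_p$ multiplies $X,Y,x,y,\chi$ by $t_p/p^2$ and sends
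\begin{equation}\label{norm}
(q,\ s_p,\ \mu,\ t_3,\ s_3)\ \to\ \Big(\frac{qt_p^2}{p^3},\ \frac{s_pt_p^3}{p^4},\ \frac{\mu t_p^2}{p^2},\ \frac{t_3}{p},\ \frac{s_3t_p^2}{p^3}\Big).
\end{equation}

\section{Coordinate Bethe ansatz}\label{s3}

\subsection{Results}

For two rapidities $z_1,z_2$ put $u=z_1+z_2$, $w=z_1z_2$ and
\begin{gather*}
a=p+qw,\quad t=t_2+t_1w,\quad s=s_1+s_2w,\quad c=t_p+Yw+s_pw^2,\quad m=\frac{Xc-st}{a},\\
f_0=Xu-m,\qquad f_1=au-c,\qquad \lambda(z_1,z_2)=f_1-z_1f_0,\qquad g(z_1,z_2)=\frac{\lambda(z_1,z_2)}{z_2-z_1}.
\end{gather*}
The function $\Lambda(z_2,z_1)$ of \cite{CFR} is $-a\lambda(z_1,z_2)$, so their scattering and decay coefficients are
\[
S(z_1,z_2)=\frac{g(z_2,z_1)}{g(z_1,z_2)},\qquad N(z_1,z_2)=\frac{t}{2g(z_1,z_2)}.
\]

The \emph{shuffle product} of two symmetric functions $A$ and $B$ is
\[
AB=\sum_{I,I'}A(z_I)B(z_{I'})\prod_{i\in I,\ j\in I'}g(z_i,z_j),
\]
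summed over the ways of sharing the variables between $A$ and $B$. It is associative. Put $\vp_j=z^j$ (one variable) and $\beta_j=tw^j$ (two variables). Products and powers of these elements, and of the similar ones introduced later, are shuffle products. For instance, $\vp_0^2=f_0$ and $\vp_0\vp_1=f_1$.

The Bethe vector with $M$ particles has amplitudes
\begin{equation}\label{psi}
\Psi(n_1,\dots,n_L)=A_1(n_1)\cdots A_L(n_L),\qquad A_j=(1,\vp_j,\beta_j),\qquad \textstyle\sum n_j=M .
\end{equation}
Expanding the product gives the plane wave ansatz of \cite{CFR}: an ordering $z_{i_1},\dots,z_{i_M}$ has coefficient $\prod_{k<l}g(z_{i_k},z_{i_l})$, times a factor $N$ for each doubly occupied site. Finally, let $E=\sum_i(qz_i+p/z_i)$ and
\begin{equation}\label{FFG}
\begin{aligned}
F&=x\beta_0\vp_1+s_3\vp_0\beta_1-(t_1\vp_0\vp_1+s_p\beta_1)\vp_1-p\beta_0\vp_0,\\
F'&=y\vp_0\beta_1+t_3\beta_0\vp_1-\vp_0(t_2\vp_0\vp_1+t_p\beta_0)-q\vp_1\beta_1,\\
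G&=\chi\beta_0\beta_1-(t_1\vp_0\vp_1+s_p\beta_1)\beta_1-\beta_0(t_2\vp_0\vp_1+t_p\beta_0).
\end{aligned}
\end{equation}

\begin{prop}\label{p1}
The eigenvalue equations on the isolated clusters $21$, $12$ and $22$, which are the constraints of \cite{CFR},\footnote{They are called $\cE_{21},\cE_{12},\cE_{22}$ there. In the printed $\cE_{22}$, the diagonal term $X_{22}$ should be read as $X_{22}+Y$, as the definition of $X_{22}$ and the listed solutions require.} are the identities
\[
F=F'=G=0 .
\]
If they hold, then $H\Psi=E\Psi$ for every $M$, whenever the $z_j$ are distinct and non-zero, the $g(z_i,z_j)$ are finite and non-zero, and
\[
z_j^L=\prod_{i\ne j}S(z_i,z_j),\qquad j=1,\dots,M.
\]
\end{prop}

\begin{prop}\label{p2}
(i) The constraints hold if and only if $t_2\neq0$ and, up to normalization, $H$ lies in one of the following families. Here $t_2=1$, $t_1=\mu$ and $J^2+J+1=0$, and parameters that are not constrained are free.
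\begin{description}
\item[gZF:] $p=q=t_p=s_p=t_3=s_3=\mu=1$, $\ s_2=s_1$, $\ X=0$, $\ Y=2$, $\ x=y=1-s_1$, $\ \chi=x+y$.
\item[gIK:] $p=t_p=t_3=1$, $\ q=s_3=v^2$, $\ s_p=xy=v^4$, $\ \chi=x+y=1+2v-v^2$, $\ \mu=-x$, $\ X=v^2+v$, $\ Y=1+v^2$, $\ s_1=v^2-v$, $\ s_2=-ys_1$.
\item[gB:] $q=-J^2\mu t_3$, $\ s_3=-J^2\mu p$, $\ s_p=J\mu^2t_p$, $\ X=\chi=J^2\mu t_p$, $\ x=-\mu t_p$, $\ y=Jx$, $\ s_1=pt_3+t_pX$, $\ s_2=J\mu s_1$, $\ t_p(X+Y)=p^2-pt_3+t_3^2$.
\item[SpR:] $q=\mu p$, $\ s_3=\mu t_3$, $\ s_1=pt_3$, $\ s_2=\mu s_1$, $\ X=x=y=\chi=0$, $\ s_p=\mu Y'$, $\ Y=Y'+\mu t_p$, $\ t_pY'=p^2-pt_3+t_3^2$.
\end{description}
The other four families have $s_1=s_2=0$, $p=t_p=1$, $s_p=q$ and $Y=1+q$.
\begin{description}
\item[$17V_1^\circ$:] $X=0$, $\ \mu=q$, $\ x=s_3$, $\ y=t_3$.
\item[$17V_2^\circ$:] $X=Y$, $\ \mu=-1$, $\ s_3=q(Y-x)$, $\ y=Y-qt_3$, $\ q(\chi-Y)=0$.
\item[$14V_2^\circ$:] $q=X=s_3=y=0$, $\ t_3=x=\chi=-\mu$.
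\item[$17V_*$:] $q^2=-1$, $\ X=Y$, $\ \mu=t_3=-q$, $\ s_3=-1$, $\ x=q$, $\ y=1$, $\ \chi=0$.
\end{description}
(ii) Suppose also that $(t_3,s_3)\ne(0,0)$, so that the ansatz can be built on the second pseudo-vacuum. Both $H$ and $C(H)$ obey the constraints if and only if $H$ lies in gZF, gIK, gB, SpR, $17V_*$ or one of the following subfamilies, where $\epsilon=\pm1$.
\begin{description}
\item[$17V_{1a}$:] $17V_1^\circ$ with $t_3=\epsilon$, $\ s_3=\epsilon q$, $\ \chi=\epsilon Y$.
\item[$17V_{1b}$:] $17V_1^\circ$ with $q^2=-1$, $\ t_3=q$, $\ s_3=1$, $\ \chi=0$.
\item[$17V_{2}$:] $17V_2^\circ$ with $q\neq0$, $\ t_3=1$, $\ s_3=q$.
\item[$14V_{1}$:] $17V_2^\circ$ with $q=0$, $\ t_3=\epsilon$, $\ \chi=x+1$.
\item[$14V_{2}$:] $14V_2^\circ$ with $\mu=1$.
\end{description}
\end{prop}

\begin{rmk}
Part (ii) is the list of \cite{CFR}, written without denominators so that limiting cases are included. The family $17V_*$ is $PC(17V_{1b})$. The tenth family SB$_5$ is gB with $t_p=0$ and $t_3=-Jp$; the other branch $t_3=-J^2p$ is its image under $PT$. This degeneration was seen on $R$-matrices in \cite{FFR}. The families marked $\circ$ are those that \cite{CFR} gives before imposing the second pseudo-vacuum.
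\end{rmk}

\subsection{Proofs}

We use two rules throughout. Raising all indices in a product by one multiplies it by the product of its variables. Since $E$ is additive, multiplication by $E$ is a derivation.

\begin{proof}[Proof of proposition \ref{p1}]
Put
\[
R_j^+=(0,\ q\vp_{j+1},\ t_1\vp_j\vp_{j+1}+s_p\beta_{j+1}),\qquad
R_j^-=(0,\ p\vp_{j-1},\ Y\beta_j+t_2\vp_{j-1}\vp_j+t_p\beta_{j-1}).
\]
Then $R_j^++R_j^-=EA_j$; for the last component this reads $t(f_1+c)/w=tau/w$. By \eqref{h},
\[
h(A_j\otimes A_{j+1})=R_j^+\otimes A_{j+1}+A_j\otimes R^-_{j+1}+D_j ,
\]
where the $11$ component of $D_0$ is $Xf_1+st-af_0=0$, its $21$, $12$, $22$ components are $F$, $F'$, $G$, and the others vanish. Summing over the bonds of an infinite chain, the terms $R^\pm$ add up to $E\Psi$, and only the $D_j$ remain. This proves the first claim.

On the periodic chain, the Bethe equations give
\[
\prod_{j\in I}z_j^L=\prod_{j\in I,\ i\notin I}\frac{g(z_j,z_i)}{g(z_i,z_j)}
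\]
for every subset $I$. So the first factor of a product may be moved to the end if its indices are raised by $L$. To treat the bond $(L,1)$, move $A_1$ to the end, apply $h$, and bring $A_{L+1}$ and $R^-_{L+1}$ back to the front. The same summation then gives $H\Psi=E\Psi$.
\end{proof}

\section{Solutions of the constraint equations}\label{s4}

We now prove proposition \ref{p2}, with $p=1$. Parity reverses products and inverts the $z_i$. Up to non-zero factors, it exchanges $F$ and $F'$ and fixes $G$. When $q\neq0$, any statement about solutions therefore also applies to the mirror image $P(H)$.

\subsection{One rapidity at zero}

Put $\gamma_j=w^j$, so that $\beta_j=t_2\gamma_j+t_1\gamma_{j+1}$, and let
\[
U_j=\gamma_0\vp_j,\qquad W_j=\vp_0\gamma_j .
\]
Let $e_1,e_2,e$ be the elementary symmetric functions of $z_1,z_2,z_3$, so that $eE=e_2+qe_1e$. Define
\begin{gather*}
m_0=m(0)=Xt_p-s_1t_2,\qquad m_1=(m-m_0)/w,\qquad \kappa=1+m_0,\\
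\sigma=s_3+m_1,\qquad \tau=t_3+m_0,\qquad \xi=xt_2+t_pt_1,\qquad \eta=yt_1+s_pt_2 .
\end{gather*}
For now $m_1$ is a rational function of $w$. Insert $\vp_0\vp_1=(E-Y)\gamma_1-t_p\gamma_0-s_p\gamma_2$ in \eqref{FFG} and apply the two rules. The terms $\gamma_1\vp_0$ and $\vp_0\gamma_0$ cancel, leaving
\begin{equation}\label{FUW}
\begin{aligned}
F&=(\xi+t_1qe)U_1+\big[t_1e(x+Y-E)-t_2(1+s_pe)\big]U_0+s_3(t_2W_1+t_1W_2),\\
F'&=(\eta+t_2/e)W_2+\big[t_2(y+Y-E)-t_1(t_p+qe)\big]W_1+t_3(t_2U_1+t_1eU_0).
\end{aligned}
\end{equation}

Now put $z_3=0$. We have $g(0,z)=(z-t_p)/z$ and $g(z,0)=-r(z)/z$, where
\[
r(z)=-t_p+\kappa z-Xz^2 .
\]
With $Q=(z_1-t_p)(z_2-t_p)$, the definition of the product gives
\begin{gather*}
U_1=f_1-t_pf_0,\qquad W_1=Q,\qquad W_2=wQ,\qquad U_0=f_0+\frac{r(z_1)r(z_2)-t_p(uf_0-f_1)}{w},\\
\vp_0(t_2\vp_0\vp_1+t_p\beta_0)=\frac{Q(t_2f_1+t_pt)}{w}-t_2\Big[\kappa f_1-Xwf_0-t_p\Big(\frac{uf_1}{w}-f_0\Big)\Big].
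\end{gather*}
Hence the values of $F$ and $F'$ at $z_3=0$ are
\begin{align}
F_0&=\xi(f_1-t_pf_0)+t\,(K_0+K_1u+K_2w),\label{F0}\\
F_0'&=t_2\big[\tau(f_1-t_pf_0)+(t_p\kappa-Xw)f_0-t_p^2f_1/w\big]+Qt\,(y-t_p/w),\label{F0p}
\end{align}
where $K_0+K_1u+K_2w=s_3Q-U_0$, that is,
\[
K_0=t_p(Y+2X+t_ps_3)-1-m_0-m_0^2,\quad K_1=m_0X-t_p(q+\sigma),\quad K_2=\sigma+t_ps_p-X^2 .
\]

\begin{lem}\label{l1}
If $F_0=F_0'=0$, then $t_2\ne0$ and $m_1$ is constant. If moreover $t_p=0$, then $X=x=y=\sigma=\tau=0$ and $1+m_0+m_0^2=0$.
\end{lem}

\begin{proof}
If $t_2=0$, then \eqref{F0p} forces $t_p=0$. So $m_0=\xi=0$ and $K_0=-1$, contradicting \eqref{F0}. From now on $t_2=1$.

If $t_p=0$, the coefficient of $u$ in \eqref{F0p} is $\tau a-X^2w$. Thus $\tau=X=0$, and then $y=0$. Now \eqref{F0} gives $\xi=K_0=\sigma=0$.

If $t_p\ne0$, the coefficient of $u$ in \eqref{F0} gives $\xi(a-t_pX)+tK_1=0$. So $tm_1$, like $am_1$, is a polynomial of degree at most one. If $t\neq a$, it follows that $m_1$ is constant. If $t=a$, then $m_1+\xi X/a$ is constant. A non-constant $m_1$ would then require $\xi\neq0$ and a pole of $m$ at the zero of $a$. This pole could not cancel in the $u$-independent part $\xi(t_pm-c)+a(K_0+K_2w)$ of \eqref{F0}.
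\end{proof}

Since $m=m_0+m_1w$, the functions $U_0,U_1,W_1,W_2$ are the polynomials given in appendix \ref{app}, and $F,F'$ have degree at most three in each variable.

The coefficients of $u$ and $uw$ in \eqref{F0} give
\begin{equation}\label{Theta}
\xi\,\Theta=0,\qquad\text{where}\quad\Theta=\mu(1-t_pX)-q .
\end{equation}
The coefficients of $u$, $uw$ and $w^2$ in \eqref{F0p} give
\begin{equation}\label{B}
\begin{gathered}
t_p(y-\mu t_p)=\tau(1-t_pX)+t_p(\kappa X-qt_p),\\
q\tau=X^2-t_ps_p+t_p\eta,\qquad \eta=s_p(1+\tau)-m_1X .
\end{gathered}
\end{equation}

When $t_p\ne0$, normalize $t_p=1$ and specialize further to $(z_1,z_2)=(1,z)$, where $Q=0$. Put
\[
\ell(z)=\lambda(1,z),\qquad f(z)=f_0(1,z)=s_1+(X-m_1)z .
\]
Since $r(1)=-s_1$, we have $U_0=(\ell-s_1r)/z$. The equations $F_0=F_0'=0$ become
\begin{equation}\label{key}
\boxed{\ (1-xz)\,\ell(z)=s_1t(z)\,r(z),\qquad (1-\tau z)\,\ell(z)=f(z)\,r(z).\ }
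\end{equation}
If $s_1=0$, they give $\ell=f=0$. If $s_1\neq0$, they give
\begin{equation}\label{key2}
(1-xz)f(z)=s_1(1-\tau z)\,t(z).
\end{equation}

\subsection{The three types}

\begin{lem}\label{l2}
Every solution of $F=F'=0$ is of one of the following types.
\begin{description}
\item[I.] $\xi=\eta=0$, and $s_1\neq0$.
\item[II.] $X=0$, $\ t=a$, $\ m=m_0a$, and $c=a(t_p+Y'w)$ for some constant $Y'$.
\item[III.] $t_p=1$, $\ s=0$, $\ m=X(1+w)$, $\ c=(1+w)a$.
\end{description}
Type III is the case $s_1=0$. Outside it, $\beta_0\beta_1\neq0$, so that $G=0$ holds for at most one value of $\chi$.
\end{lem}

\begin{proof}
If $s_1=0$, then $t_p\ne0$ by lemma \ref{l1}, and $\ell=f=0$ is type III. Let $s_1\neq0$. Setting $z_4=0$ and then $z_3=t_p$ in $\beta_0\beta_1$ leaves the single term $t\,\lambda(t_p,z_1)\lambda(t_p,z_2)$. It is non-zero, because $\lambda(0,z)=z$ if $t_p=0$ and $\ell(0)=-s_1$ if $t_p=1$.

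\emph{Suppose $\xi\ne0$.} Then $t_p=1$ and $q=\mu(1-X)$. Since $t\neq1-xz$, equation \eqref{key2} gives $\tau=x$ and $f=s_1t$. If $X=0$, this says $m=m_0t=m_0a$, and \eqref{F0} shows that $c$ is $a$ times a linear polynomial. This is type II.

We exclude $X\ne0$. If $\mu=0$, then $q=0$ and $m_1=X$, and $am=Xc-st$ gives $s_p=0$. So $\eta=0$, contradicting $\eta=-X^2$ from \eqref{B}. Thus $\mu\neq0$. At $w=-1/\mu$, equation \eqref{F0} gives $f_1=f_0$. Then \eqref{F0p} gives $r(-1/\mu)=0$, since $f_0$ depends on $u$. As $\deg\ell\le2$, \eqref{key} now forces $r=-t(1-xz)$ and $\ell=-s_1t^2$. Therefore
\begin{gather*}
X=-\mu x,\qquad \kappa=x-\mu,\qquad s_1=(1+\mu)(1-x),\\
m_1=X-\mu s_1,\qquad s_p=q+\mu^2s_1,\qquad Y=1+q+\mu s_1 .
\end{gather*}
Also $K_0=\xi(1-m_0)$ and $K_1=-\xi(1-X)$ by \eqref{F0}, so $\sigma=(1-X)x+m_0X$. With $Z=X+Y$, the coefficient of $e_1e$ in $F$ is
\begin{multline*}
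2\xi(s_p-qZ)+(\mu x+\mu Y-s_p)(\xi-\xi X-s_3)+\mu q(\xi-\xi m_0-s_3)\\
+s_3(X^2-s_p-qm_0+\mu Z+\mu m_0).
\end{multline*}
The terms containing $s_3$ add up to $-\mu\xi s_3$, and the total is
\[
\xi X(2s_p-2q-\mu m_0+\mu m_1)=\xi X\mu(1+\mu)s_1\neq0 .
\]

\emph{Suppose $\xi=0$ and $\eta\ne0$.} If $q\neq0$, the mirror image has $\xi\ne0$, so it is of type II, and then so is $H$. Let $q=0$. The coefficients of $e_2e^2$ in $F'$ and $F$ are $-\eta s_pX$ and $-\mu s_p(s_p+s_3X)$. If $s_p\neq0$, they give $X=\mu=0$, and then the coefficient of $e^3$ in $F$ is $-s_p^3\neq0$. So $s_p=0$ and $\eta=-m_1X$. Hence $X\ne0$ and $t_p=1$. Now $K_1=K_2=0$ gives $m_0=X$, that is, $s_1=0$, a contradiction.
\end{proof}

\subsection{Nineteen vertices}

\subsubsection{Type I: the families gB and gIK}\label{sI}

Here $x=-\mu t_p$, $\mu y=-s_p$ and $K_0=K_1=K_2=0$. With \eqref{B}, this gives
\begin{equation}\label{I1}
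\sigma=q\tau=X^2-t_ps_p,\qquad m_0X=qt_p(1+\tau),\qquad m_1X=s_p(1+\tau).
\end{equation}
The coefficient of $e_1e^2$ in $F'$ gives the mirror image of $K_0=0$:
\begin{equation}\label{I2}
q\big[s_p(Y+2X)-q^2-qm_1-m_1^2\big]+s_p^2t_3=0 .
\end{equation}
Put
\[
d=x+y,\qquad \cE=E-Y-d,\qquad \Delta=s_3t_3-q,\qquad \rho=s_3W_1-U_0 .
\]
Then \eqref{FUW} reads
\begin{equation}\label{FI}
F=\rho+\mu(qeU_1-e\cE U_0+s_3W_2),\qquad F'=t_3U_1-\cE W_1+W_2/e+\mu e(t_3U_0-qW_1).
\end{equation}
Eliminating $W_2$, we get
\begin{equation}\label{elim}
F-\mu s_3eF'=(1+\mu e\cE+\mu^2qe^2)\,\rho-\mu\Delta e\,(U_1+\mu eU_0).
\end{equation}
By the appendix, with the constants $n,n'$ defined there,
\[
\rho=e\big[\alpha+\Delta(qe_1-s_pe_2)+\alpha'e\big],\qquad \alpha=s_3n'-n,
\]
where $\alpha'=s_3[q^2+qm_1+m_1^2-s_p(Y+2X)]-s_p^2$. By \eqref{I2}, $q\alpha'=s_p^2\Delta$. For a solution, \eqref{elim} and its coefficients of $e$ and $e_1e$ give
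\begin{equation}\label{I3}
\mu\Delta=0\ \Rightarrow\ \rho=0,\qquad \alpha=\mu\Delta t_p(m_0-1),\qquad \Delta\Theta=0 .
\end{equation}
In particular,
\begin{equation}\label{I4}
q=s_p=X=0\ \Rightarrow\ m_1=0,
\end{equation}
because then $\Theta=\mu$, so $\rho=0$, while $\alpha'=-m_1^3$.

\paragraph{Necessary conditions.} We determine $m$, $t$ and the other parameters except $\chi$; then $s$ is fixed by $st=Xc-am$.

Let $t_p=0$. Lemma \ref{l1} applies, $m_0$ is a primitive cube root of unity, and $s_p=\eta=0$. By \eqref{I2} and \eqref{I4}, $m_1=qm_0^2$ or $m_1=qm_0$. In the first case, $st=-am$ gives $\mu\in\{q,qm_0\}$, and we are in gB. In the second, with $q\ne0$, it gives $t=a$, and $\alpha=Y(q-m_0m_1)=0$ gives $Y=0$. This is type II.

Let $t_p=1$. Now $t=1-xz$, so \eqref{key2} gives $f=s_1(1-\tau z)$. Together with \eqref{B} and \eqref{I1}, this yields
\begin{equation}\label{I5}
m_1=X+s_1\tau,\quad s_p=q+Xs_1,\quad qm_1=s_pm_0,\quad d=X+\tau(1+q-X),\quad \mu^2+d\mu+s_p=0 .
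\end{equation}
Eliminating $Y$ by $K_0=0$, the left side of \eqref{I2} becomes
\[
(s_p-q^2)(q+\tau s_p-m_0m_1)=(s_p-q^2)\,\tau s_1^2 .
\]

If $\tau=0$, then $m_1=d=X$, $s_p=X^2$ and $q=m_0X$. So $\mu=JX$, and we are in gB.

If $\tau\ne0$, then $s_p=q^2$, and $q\neq0$ by \eqref{I4} and \eqref{I5}. Hence $m_1=qm_0$, $s_3=qt_3$, $n=qn'$, $\Delta=q(t_3^2-1)$ and
\begin{gather*}
X^2=q(q+\tau),\qquad m_0X=q(1+\tau),\qquad Xs_1=q(q-1),\\
Y=1+m_0+m_0^2-2X-qt_3,\qquad n'=(q-X)(2+m_0)+Y(m_0-1).
\end{gather*}
Note that $X\ne\pm q$. If $t_3=1$, then $m_0=\tau-1$ gives $(X-q)\tau=X+q$, that is, $(X-q)^2=q$. This is gIK with $v=X-q$.

If $t_3\neq1$, then \eqref{I3} gives
\begin{equation}\label{I6}
n'=\mu(t_3+1)(m_0-1).
\end{equation}
For $t_3=-1$ we get $m_0=0$ and $n'=q-1$. So $q=1$ and $X=s_1=0$, which is excluded. For $t_3^2\ne1$ we have $\Theta=0$, that is, $q=\mu(1-X)$. By \eqref{norm}, the mirror image has the same $q,X,t_3$, with $\mu$ replaced by $q^2/\mu$. So also $\mu=q(1-X)$, and $X=0$ or $X=2$.
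\begin{itemize}
\item If $X=0$, then $q=\mu=1$ and $t_3=-1-m_0$. Equation \eqref{I6} becomes $m_0^2(m_0+2)=0$, so $t_3^2=1$, a contradiction.
\item If $X=2$, then $q\neq1$, $\mu=-q$ and $d=2q$. So $\tau=2$, $q^2+2q=4$, $m_0=3q/2$ and $Y=12-8q$. Equation \eqref{I6} becomes $13q=16$, a contradiction.
\end{itemize}

\paragraph{The three-body equations hold.} By continuity it suffices to treat members of gB and gIK with $t_p=1$ and $q,\mu,s_1,s_3\ne0$, which are dense. One has $(m_0,m_1)=(-t_3,X)$ and $(2v,2v^3)$ respectively. In both families $\xi=\eta=K_0=0$, equations \eqref{B}, \eqref{I1}, \eqref{I2}, \eqref{I5} hold, and
\[
\Delta=0,\qquad n=s_3n',\qquad s_3^2=s_p,\qquad st=s_1(1-dw+s_pw^2).
\]
Thus $\rho=0$, and $F=\mu s_3eF'$ by \eqref{elim}.

From $F_0=0$ we get $\ell=s_1r$, so the second equation \eqref{key} holds. By \eqref{B}, $F_0'$ is a combination of $1$ and $w$, and we have just seen that it vanishes at $z_1=1$. So $F'_0=0$, and $F$ is divisible by $e^2$. Both families are stable under $P$, which exchanges $J$ with $J^2$ in gB and $x$ with $y$ in gIK. The mirror image of $F_0'=0$ says that $F$ has degree at most two in each variable. Hence $F$ is a constant times $e^2$. By \eqref{FI}, this constant is
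\[
\mu\big[qk+(Y+d)n+s_3k'\big],
\]
with $k,k'$ as in the appendix. It vanishes in both cases:
\begin{itemize}
\item In gB, $s_3=-X$, $q=m_0X$, $Y+d=Z$, $n'=(m_0-1)Z$ and $m_0k-k'=(m_0-1)Z^2$.
\item In gIK, $s_3=q$, $Y+d=2(1+v)$, $n'=2v^3-3v^2-1$ and $k=k'=-(1+v)n'$.
\end{itemize}

\paragraph{The four-body equation.} Put $\Sigma=\gamma_0-d\gamma_1+s_p\gamma_2$ and $\Pi=\vp_0\vp_1+\Sigma=(E-Y-d)\gamma_1$. Then
\[
\mu\vp_0\vp_1+s_p\beta_1=\mu\Pi+x\beta_0,\qquad \vp_0\vp_1+\beta_0=\Pi+y\beta_1 .
\]
So $G=(\chi-d)\beta_0\beta_1-\mu\Pi\beta_1-\beta_0\Pi$, and $\rho=F=F'=0$ read
\[
\gamma_0\vp_0=s_3\vp_0\gamma_1,\qquad \Pi\vp_1=s_3\vp_0\gamma_2-\gamma_1\vp_0,\qquad \vp_0\Pi=t_3\gamma_0\vp_1-q\vp_1\gamma_1 .
\]
Consider the property $\gamma_0A=s_pA\gamma_2$. The first relation, used twice, shows that $A=\vp_0\vp_1$ has it. Computing $\vp_0\Pi\vp_1$ in two ways shows that $A=\vp_0^2+q\vp_1^2$ has it. As $\vp_0^2+q\vp_1^2=X\vp_0\vp_1+s_1\Sigma$, both $\Sigma$ and $\Pi$ have it too.

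Write now $e=z_1z_2z_3z_4$. For $A=\Sigma$, the property gives, after cancelling $1-s_pe$,
\[
(1+s_pe)\gamma_0\gamma_0=d\,\gamma_0\gamma_1 .
\]
Multiply this by $e(E-2Y-2d)$. Since $E$ is a derivation, we obtain
\[
(1+s_pe)(\Pi\gamma_1+\gamma_1\Pi)=d(\Pi\gamma_2+e\gamma_0\Pi)=d(1+s_pe)\Pi\gamma_2 .
\]
Therefore $\mu\Pi\beta_1+\beta_0\Pi=(\mu^2+d\mu+s_p)\Pi\gamma_2=0$, and
\begin{equation}\label{GI}
G=(\chi-x-y)\beta_0\beta_1 .
\end{equation}
By continuity this holds for all values of the other parameters of gB and gIK. With lemma \ref{l2}, it settles type I.

\subsubsection{Type II: the families gZF and SpR}

Divide $g$ and the $\beta_j$ by $a$. This multiplies all products in a given number of variables by the same factor. Now $\beta_j=\gamma_j$ and $\vp_j^2=-m_0\beta_j$. The appendix applies with $q=s_p=X=m_1=0$ and $Y'$ in place of $Y$:
\begin{gather*}
U_0=1+m_0+m_0^2-t_pY',\qquad U_1=t_p(m_0-1)+e_1-Y'e_2+Y'^2e,\\
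W_1=t_p^2-t_pe_1+e_2+Y'(m_0-1)e .
\end{gather*}
We may assume $m_0\ne0$, since otherwise $s=0$. Then $\vp_0\beta_0=\beta_0\vp_0=U_0$, and with $\sigma=s_3+qm_0$,
\[
F=xU_1+\sigma W_1-U_0(1+qY'e),\qquad F'=yW_1+\tau U_1-U_0(t_p+qe).
\]
The coefficients of $e_1$ and $e_2$ give $x=\sigma t_p$, $\sigma=xY'$, $\tau=yt_p$ and $y=\tau Y'$.

If $t_pY'\neq1$, the solution is $x=y=\sigma=\tau=U_0=0$, which is SpR. Otherwise normalize $t_p=Y'=1$. The equations become $x=y=\sigma=\tau=1+m_0$ and $(q-1)(1+m_0)=0$. This is gZF if $q=1$, and SpR again if $m_0=-1$.

Replacing $\beta_j$ by $-\vp_j^2/m_0$ in \eqref{FFG} gives
\[
m_0^2G+m_0(\vp_0F'+F\vp_1)=(\chi-x-y)\vp_0^2\vp_1^2+(1-t_3)\vp_0^3\vp_1+(q-s_3)\vp_0\vp_1^3 .
\]
The last two terms vanish in gZF because $t_3=1$ and $s_3=q$. They vanish in SpR because $\vp_0^3=-m_0U_0=0$, and so $\vp_1^3=0$. Thus \eqref{GI} holds again. It extends to $m_0=0$ by continuity.

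\subsection{Other models (type III)}

Put
\[
b=1-X,\quad b'=q-X,\quad \nu=q+bX,\quad \nu'=q+b'X,\quad \Theta'=b'-\mu ,
\]
and recall that $\Theta=\mu b-q$. For $q\ne0$, parity sends $(q,X,\mu)$ to $(1/q,X/q,1/\mu)$ and exchanges $\Theta$ and $\Theta'$ up to non-zero factors. With $\cQ=(1-z_1)(1-z_2)(1-z_3)$, the polynomials of the appendix factorize:
\begin{equation}\label{III}
\begin{aligned}
U_0&=-\cQ(\nu+q^2e), & U_1&=-\cQ\big(b+qeE-q(q+2X)e\big),\\
W_1&=\cQ(1+\nu'e), & W_2&=\cQ\big(eE-(1+2X)e+qb'e^2\big).
\end{aligned}
\end{equation}

\subsubsection{The three-body equations}

The quotient $F'/\cQ$ is a combination of $1$, $eE$, $e^2$ and $e$. Its vanishing is equivalent to
\begin{equation}\label{III1}
y=X-\Theta'+bt_3,\qquad \mu y=b'X+qt_3,\qquad q\eta\Theta'=0,\qquad \Theta'(q+\nu t_3)=0 .
\end{equation}

\emph{Let $q\ne0$}, so that $F=0$ is the mirror image of \eqref{III1}. If $\Theta=\Theta'=0$, then $bb'=q$, that is, $X(X-Y)=0$. The remaining conditions are $y=X+bt_3$ and $s_3=b(x-X)$. Apart from $\chi$, these are $17V_1^\circ$ and $17V_2^\circ$.

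Suppose $\Theta'\ne0$. Then $\eta=0$, $qt_3=-\nu'$, and
\[
0=\nu\nu'-q^2=X(Y-X)(q-X^2).
\]
The first equation \eqref{III1} becomes $\mu^2+(2X-q-b\nu'/q)\mu+q=0$. Discarding roots with $\Theta'=0$ leaves three cases:
\[
\text{(a) } q=X^2,\ \mu=JX;\qquad \text{(b) } X=0,\ \mu=1\ne q;\qquad \text{(c) } X=Y,\ \mu=-q\neq-1 .
\]
In each of them $\Theta\ne0$. By parity, $F=0$ is then equivalent to $x=-\mu$ and $s_3=-\nu$, and $\Theta\neq0$ leads to the same three cases. Case (a) is gB with $s=0$.

\emph{Let $q=0$.} Then $F=0$ is equivalent to
\[
b\xi=s_3+bX,\qquad \mu(s_3+bX)=0,\qquad \mu bX(x+1)+s_3(X^2+\mu+2\mu X)=0 .
\]
If $X=0$, these equations and \eqref{III1} give $17V_1^\circ$ for $\mu=0$ and $14V_2^\circ$ for $\mu\ne0$, apart from $\chi$. If $X\neq0$, then $\mu y=-X^2$ shows $\mu\ne0$, so $s_3=-bX$ and $b\xi=0$. For $b=0$, \eqref{III1} gives $(\mu+1)^2=0$, and we get $17V_2^\circ$. For $b\ne0$, we have $x=-\mu$ and $bX(\mu+X)^2=0$. This leaves
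\[
\text{(d) } q=0,\quad \mu=-X,\quad s_3=-bX\neq0 .
\]

\subsubsection{The four-body equation}

Divide $g$ and the $\beta_j$ by $-(1-z_1)(1-z_2)$. Then
\[
g(z_1,z_2)=\frac{a-Xz_1}{z_2-z_1},\qquad \beta_0=\frac{-t}{(1-z_1)(1-z_2)},\qquad \vp_0^2+q\vp_1^2=X\vp_0\vp_1 .
\]
Let $\theta$ be the one-variable function $z/(1-z)$. At $z_4=0$ and $z_3\to\infty$, the product $\beta_0\beta_1$ tends to $-q\mu X\theta(z_1)\theta(z_2)$. So it is non-zero when $qX\ne0$, since then $\mu\neq0$. With \eqref{GI}, this settles case (a).

\paragraph{The case $\Theta'=0$.} Here $\beta_0=-\vp_0\theta$ and $\beta_1=\vp_1(\vp_1-\theta)$, so $G$ factorizes:
\[
G=\big[F+(\chi-x)\beta_0\vp_1-s_3\vp_0\beta_1\big](\vp_1-\theta).
\]
For $17V_1^\circ$ and $17V_2^\circ$ we may take $x=X$ and $s_3=0$, as $G$ involves neither parameter. Thus $G=(\chi-X)\beta_0\beta_1$, and $\chi=X$ if $qX\ne0$. If $X=0$, then $g$ is antisymmetric, one-variable functions anticommute, and $\beta_0\beta_1=\vp_0\theta\vp_1\theta=0$. If $q=0$ and $X=1$, then $\beta_0\vp_1=0$ by \eqref{III}. In these two cases $\chi$ is free.

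In case (d), $g(1/X,z)=0$. Evaluating $G=0$ at $z_4=1/X$ therefore gives $(\chi-x)\beta_0\vp_1=s_3\vp_0\beta_1$. By \eqref{III}, $(W_1+\mu W_2)/\cQ$ depends on $E$, while $(U_1+\mu eU_0)/\cQ$ does not. So $s_3=0$, and (d) is excluded.

\paragraph{The family $14V_2^\circ$.} One-variable functions anticommute, and
\[
\beta_0=-(\vp_0+\mu\vp_1)\theta,\qquad \beta_1=(\vp_1+\mu\vp_2)(\vp_1-\theta).
\]
Hence $G=\mu(\chi+\mu)\vp_0\vp_1\vp_2\theta$. The last product is non-zero because $1,z,z^2,\theta$ are linearly independent. So $\chi=-\mu$ for $\mu\neq0$.

\paragraph{Case (b).} Put $z_1z_2=-1/q$, so that $g(z_1,z_2)=g(z_2,z_1)=0$. Only the terms in which $z_1,z_2$ share a factor $\beta_j$ survive. Up to a non-zero factor, $G$ becomes
\[
\phi(w)\beta_0(z_3,z_4)-t(-1/q)\,a(w),\qquad w=z_3z_4,
\]
for some polynomial $\phi$. This is not zero, since $t(-1/q)\neq0$ and $\beta_0$ is not a function of $w$ alone. So (b) is excluded.

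\paragraph{Case (c).} We may assume $(1+q)(1+q+q^2)\ne0$, as otherwise we are in (b) or (a). Introduce the one-variable functions
\[
\omega=\vp_0-q\vp_1,\qquad \zeta=\frac{1-qz}{1-z},\qquad \bar\zeta=z\zeta=\zeta-\omega .
\]
With $\zeta_i=\zeta(z_i)$, we have $g=(\zeta_2-q\zeta_1)/(\zeta_2-\zeta_1)$, and
\[
\zeta\vp_0=q\vp_0\zeta,\quad \bar\zeta\vp_1=q\vp_1\bar\zeta,\quad (1-q^2)\beta_0=q\vp_0^2-\zeta^2,\quad (1-q^2)\beta_1=q\vp_1^2-\bar\zeta^2 .
\]
The symmetrization of $\prod_{i<l}(\zeta_l-q\zeta_i)/(\zeta_l-\zeta_i)$ over $j$ variables is the constant $[j]!=\prod_{i=1}^j(1+q+\dots+q^{i-1})$ \cite[III.1]{Mac}. So for any one-variable function $A$,
\begin{equation}\label{HL}
A^j=[j]!\,A(z_1)\cdots A(z_j).
\end{equation}

Let all $\zeta_i\to\infty$ at the same rate. Then $\bar\zeta^2=\zeta^2-(1-q^2)\vp_0\zeta+O(1)$, and
\[
(1-q^2)^2G=(\chi-Y)\zeta^4-q(1-q^2)(q\chi-1-q^2)\vp_0\zeta^3+\text{terms of order at most two}.
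\]
The product $\vp_0\zeta^3$ is non-zero, as it equals $[3]!\,\zeta_2\zeta_3\zeta_4$ at $\zeta_1=0$. So $G=0$ requires $(1+q^2)(\chi-Y)=0$ and $q\chi=1+q^2$. Since $q\ne1$, this means $q^2=-1$ and $\chi=0$, which is $17V_*$.

Conversely, at this point all fourth powers vanish by \eqref{HL}, and $\zeta^2$ commutes with $\vp_0^2$, as does $\bar\zeta^2$ with $\vp_1^2$. Thus
\[
2G=q\vp_0^2\zeta^2-\vp_0\zeta^2\vp_1-(\vp_1^2+q\vp_0\vp_1)\bar\zeta^2-(\vp_0\vp_1^3+q\vp_0^3\vp_1).
\]
The relation $Y\vp_0\vp_1=\vp_0^2+q\vp_1^2$ shows that the last bracket is zero. It also gives $\omega\vp_1=\vp_0\omega$, and then successively
\[
\zeta\vp_1=q\vp_1\bar\zeta+\vp_0\omega,\quad \zeta\omega=q\omega\bar\zeta,\quad \zeta^2=\bar\zeta^2+Y\omega\bar\zeta,\quad \zeta^2\vp_1=-\vp_1\bar\zeta^2+qY\vp_0\omega\bar\zeta .
\]
Hence $2G=q(\vp_0^2-Y\vp_0\vp_1+q\vp_1^2)\bar\zeta^2=0$. This completes the proof of part (i).

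\subsection{The second pseudo-vacuum}

As the constraints are invariant under $P$, we test $\tilde H=PC(H)$, given by \eqref{PC}. The families gZF, gIK, gB and SpR have $\delta=0$ and are symmetric under $p\leftrightarrow t_3$, $q\leftrightarrow s_3$. So they pass the test; for $t_3=0$ this follows by continuity. By \eqref{PC} and \eqref{norm}, $PC$ also exchanges $17V_*$ and $17V_{1b}$. It remains to treat solutions $H$ and $\tilde H$ that both lie outside these families.

Every solution with $s=0$ and $p\neq0$ has $t_p\neq0$, $t_ps_p=pq$ and $Y=p^2/t_p+qt_p/p$. If $t_3=0\ne s_3$, then $P(\tilde H)$ has $t_p=q$, $s_p=1$ and $pq=0$, which violates this. So $t_3\ne0$, and $\tilde H$ gives
\begin{equation}\label{V}
s_3t_3=q,\qquad 2\delta=(t_3^2-1)(1-q/t_3^2).
\end{equation}
After normalization, $\tilde H$ has $q/t_3^4$, $\mu/t_3^2$ and $q/t_3^3$ in place of $q$, $\mu$ and $s_3$. Both $H$ and $\tilde H$ lie in $17V_1^\circ$, $17V_2^\circ$ or $14V_2^\circ$, and we claim that $t_3^2=1$.
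\begin{itemize}
\item If both have $X=0$, then $\delta=0$. For $q=0$ the claim follows from \eqref{V}. For $q\ne0$ both have $\mu=q$, so $q/t_3^2=q/t_3^4$.
\item If both have $X\neq0$, both have $\mu=-1$, so $t_3^2=1$.
\item Otherwise we may assume that $H$ has $X=0$ and $\tilde H$ does not. Then $\delta\ne0$, so $H$ is in $17V_1^\circ$ and $\tilde H$ is in $17V_2^\circ$. Hence $q=\mu=-t_3^2$, $x=s_3=-t_3$ and $Y+2\delta=\delta$. The relation $s_3=q(Y-x)$ for $\tilde H$ becomes $-x=t_3^3$, so $t_3^2=1$.
\end{itemize}
Thus $t_3=\epsilon$, $s_3=\epsilon q$ and $\delta=0$. Conversely, these conditions make $\tilde H$ equal to $H$ after normalization.

In $17V_1^\circ$ they give $17V_{1a}$. In $17V_2^\circ$ with $X\neq0$ they give $14V_1$ if $q=0$; if $q\neq0$ they give $Y=\epsilon Y$, hence $17V_2$. In $14V_2^\circ$ they give $\mu=1$, which is $14V_2$, or $\mu=-1$, which is gIK at $v=0$. This proves part (ii).\qed

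\section{Conclusion}

The three types correspond to the shape of the scattering polynomial $\lambda$. In type II it has the symmetric factor $a$, in type III it has the symmetric factor $(1-z_1)(1-z_2)$, and in type I it generically has no symmetric factor. When $s\neq0$, the four-body constraint only fixes $X_{22}=X_{12}+X_{21}-Y$. When $s=0$, it also excludes some solutions of the three-body constraints. Like \cite{CFR}, we do not address the completeness of the Bethe vectors.

\appendix
\section{The four polynomials}\label{app}

Let $p=1$, $m=m_0+m_1w$ and $Z=X+Y$. Then $\lambda(z',z)=\lambda_0+\lambda_1z'+\lambda_2z'^2$, with
\[
\lambda_0=z-t_p,\qquad \lambda_1=\kappa-Zz+qz^2,\qquad \lambda_2=-X+(q+m_1)z-s_pz^2 .
\]
Write $\langle A;i,l\rangle=\det(A(z_k),z_k^i,z_k^l)/\det(z_k^2,z_k,1)$. Expanding $(z'-z'')\lambda(z',z)\lambda(z'',z)$ gives
\begin{multline*}
U_j=\langle z^j\lambda_0^2;1,0\rangle+\langle z^j\lambda_0\lambda_1;2,0\rangle+\langle z^j\lambda_0\lambda_2;3,0\rangle\\
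+\langle z^j(\lambda_1^2-\lambda_0\lambda_2);2,1\rangle+\langle z^j\lambda_1\lambda_2;3,1\rangle+\langle z^j\lambda_2^2;3,2\rangle .
\end{multline*}
The same formula gives $W_j$ if the $\lambda_i$ are the coefficients of $\lambda(z,z')$ and the factor $z^j$ is replaced by raising the last two exponents by $j$. For monomials $A$, the brackets are Schur polynomials up to sign. The exponents $210$, $310$, $320$, $410$, $420$, $430$ give
\[
1,\quad e_1,\quad e_2,\quad e_1^2-e_2,\quad e_1e_2-e,\quad e_2^2-e_1e,
\]
and raising all three exponents by one multiplies by $e$. The result is
\begin{align*}
U_0={}&1+m_0+m_0^2-t_p(Y+2X)+\big(t_p(q+m_1)-m_0X\big)e_1+(X^2-t_ps_p-m_1)e_2\\
&+ne+q^2e_1e-qs_pe_2e+s_p^2e^2,\\[1ex]
W_1={}&t_p^2-t_pe_1+e_2+n'e+(X^2-t_ps_p-qm_0)e_1e+(\kappa s_p-m_1X)e_2e\\
&+\big(q^2+qm_1+m_1^2-s_p(Y+2X)\big)e^2,\\[1ex]
U_1={}&t_p(m_0-1)+(1-t_pX)e_1+(t_pm_1-Y)e_2+eE(qe_1-s_pe_2)+ke\\
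&+2(s_p-qZ)e_1e+(s_pZ+qm_1)e_2e-s_p(q+2m_1)e^2+s_p^2e_1e^2,\\[1ex]
W_2={}&t_p^2e_2+eE(e_2-t_pe_1)-t_p(1+2m_0)e+(t_pZ+m_0)e_1e+2(qt_p-Z)e_2e\\
&+k'e^2+(s_pm_0-qY)e_1e^2+(q^2-s_pX)e_2e^2+s_p(m_1-q)e^3,
\end{align*}
where, with $k_0=YZ+X^2-t_ps_p-q-m_0m_1$,
\begin{align*}
n&=s_p(2+m_0)+Y(m_1-q)-X(2q+m_1), & k&=k_0+qm_0-2m_1,\\
n'&=t_p(2q+m_1)+Y(m_0-1)-X(2+m_0), & k'&=k_0+m_1-2qm_0 .
\end{align*}

\end{document}
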